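# A short proof of the Guha–Harb streaming approximation scheme for Haar synopses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha and Harb gave a one-pass $(1+\varepsilon)$-approximation algorithm for the best $B$-term Haar representation of a signal in any $\ell_p$ norm. We derive their theorem from the standard recurrence and one lemma about functions of a real variable: a 1-Lipschitz function lying above $|x|$ can be recovered to relative error $O(1/K)$ from $O(K)$ samples. The proof neither rounds an optimal solution nor guesses the optimal error. It also removes the factors $n^{1/p}$ and $n^{2/p}$ from their bounds, and it needs no assumption on the size of the data.

## 1. The theorem

Let $n=2^L\ge 2$, $1\le B\le n$, $1\le p\le\infty$ and $0<\varepsilon\le 1$. The entries of $f\in\mathbb R^n$ arrive in order and are read once. We want a linear combination $g$ of at most $B$ Haar vectors, with arbitrary real coefficients, such that $\|f-g\|_p$ is within a factor $1+\varepsilon$ of the minimum.

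As in [1], space counts stored numbers and time counts operations on numbers. We use arithmetic, comparisons, floors, and $p$-th powers and roots. In asymptotic bounds, $\log B$ means $\log_2(2B)$.

**Theorem.** *A deterministic one-pass algorithm finds such a $g$ in space $O(\varepsilon^{-1}B^2\log^2 n)$ and time $O(\varepsilon^{-2}nB\log^2 n)$. For $p=\infty$ the time is $O(\varepsilon^{-2}n\log^2B\,\log^2 n)$.*

### Previous results

The main theorem of Guha and Harb [1, Theorem 16] solves the same problem for polynomially bounded data. The bounds compare as follows, up to constant factors.

| | Guha–Harb | This paper |
|---|---|---|
| Space | $\varepsilon^{-1}B^2n^{1/p}\log^3 n$ | $\varepsilon^{-1}B^2\log^2 n$ |
| Time | $\varepsilon^{-2}n^{1+2/p}B\log^3 n$ | $\varepsilon^{-2}nB\log^2 n$ |
| Time for $p=\infty$ | $\varepsilon^{-2}n\log^2B\,\log^3 n$ | $\varepsilon^{-2}n\log^2B\,\log^2 n$ |

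Our theorem therefore contains theirs. With a second rounding scheme they also obtain space $O(\varepsilon^{-1}B^3n^{1/p}\log^2n)$ and time $O(\varepsilon^{-2}(nB)^{1+1/p}B^2\log n)$ [1, Theorem 18]. The remark at the end of Section 4 covers this result too.

Earlier algorithms [2, 3] had additive error guarantees. Later work treats maximum error through the dual problem of minimizing the number of terms [4, 5], or changes the dictionary [6]. I know of no simpler proof of the theorem than the one in [1], and of no earlier proof of the bounds in the right-hand column.

### What is new

The proof in [1] puts all coefficients on one grid, fixed by the unknown optimal error. This takes four steps:

1. Bound the effect of rounding an optimal solution to the grid.
2. Bound the range of its wavelet coefficients.
3. Bound the range of its partial sums, including the drift caused by rounding.
4. Bound the optimal error from both sides, and run one copy of the algorithm for each guess of it.

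Here the sampling lemma of Section 3 replaces all four steps. Each function in the dynamic program is sampled at its own scale, which is its value at $0$, and is then known to small relative error on the whole real line. Correctness becomes an induction on the height of a node.

The remaining ingredients are known, and I prove them again for completeness. The recurrence, its streaming order and the count of budget splits come from [1, 2, 3, 7], and the binary search for $p=\infty$ comes from [7]. Inequality (1) below is a local form of the range bounds in [1]. Compressing a value function at each stage of a dynamic program is an established technique; see [8, 9].

## 2. The recurrence

For a dyadic interval $I$ with left and right halves $I'$ and $I''$, put $h_I=\mathbf 1_{I'}-\mathbf 1_{I''}$. These vectors and the constant vector form the Haar basis. Their normalization does not affect the problem.

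Every $r\in\mathbb R^I$ has a unique expansion
$$r=\bar r\,\mathbf 1_I+\sum_{J\subseteq I}\hat r_J\,h_J ,$$
where $\bar r$ is the mean of $r$, and $\hat r_J$ is half the difference between its means on $J'$ and $J''$.

We use the **averaged** norm $\|r\|=\big(\frac1{|I|}\sum_{i\in I}|r(i)|^p\big)^{1/p}$, which is the maximum norm when $p=\infty$. This does not change approximation ratios. On $\mathbb R^I$ we have
$$\|\mathbf 1_I\|=\|h_I\|=1,\qquad \max(|\bar r|,|\hat r_I|)\le \frac1{|I|}\sum_{i\in I}|r(i)|\le\|r\|. \tag{1}$$
If the two halves of $r$ have norms $a$ and $c$, then $\|r\|=M(a,c)$. Here $M(a,c)=\big(\frac{a^p+c^p}{2}\big)^{1/p}$, or $\max(a,c)$ when $p=\infty$.

Think of $r$ as the residual $f-g$. A *change* in $r$ is an interval $J$ with $\hat r_J\ne\hat f_J$, so each change costs one term of $g$. Define:

- $F_I(b,x)$ is the least norm of an $r\in\mathbb R^I$ with mean $x$ and at most $b$ changes.
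- $H_I(b,x,t)$ is the least norm of an $r\in\mathbb R^I$ with mean $x$, with $\hat r_I=t$, and with at most $b$ changes other than $I$.

These minima exist because each is taken over a finite union of affine subspaces.

For a singleton, $F_I(b,x)=|x|$. For larger $I$, the halves of $r$ have means $x+t$ and $x-t$, and $I$ either is or is not a change. Hence
$$H_I(b,x,t)=\min_{0\le i\le b}M\big(F_{I'}(i,x+t),\,F_{I''}(b-i,x-t)\big), \tag{2}$$
$$F_I(b,x)=\min\Big\{H_I(b,x,\hat f_I),\ \min_{t\in\mathbb R}H_I(b-1,x,t)\Big\}. \tag{3}$$
The second option in (3) is absent when $b=0$. Finally, $g$ either omits or uses the constant vector, so the optimal error is
$$\mathrm{OPT}=\min\Big\{F_{[n]}(B,\bar f),\ \min_{x\in\mathbb R}F_{[n]}(B-1,x)\Big\}. \tag{4}$$

Call $\varphi:\mathbb R\to\mathbb R$ a **V-function** if
$$\varphi(x)\ge|x|\quad\text{and}\quad\varphi(x)\le\varphi(y)+|x-y|\qquad\text{for all }x,y.$$

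**Observation.** *The maps $x\mapsto F_I(b,x)$ and $t\mapsto H_I(b,x,t)$ are V-functions.*

The first inequality follows from (1). For the second, add a multiple of the unit vector $\mathbf 1_I$, respectively $h_I$, to a minimizer. This does not affect the changes being counted.

## 3. The sampling lemma

Say that $\psi$ is a *$\kappa$-estimate* of $\varphi$ if $\varphi\le\psi\le\kappa\varphi$. No regularity of $\psi$ is assumed.

**Lemma.** *Let $K$ be a positive integer and let $1\le\kappa\le2$. Suppose we can evaluate a $\kappa$-estimate $\psi$ of a V-function $\varphi$. With $O(K)$ evaluations and $O(K)$ further operations, we can build a table of samples $(y,\psi(y))$ with the following property. Given any $x\in\mathbb R$, we can find in constant time a sample $y$ such that*
$$\psi(y)+|x-y|\le(\kappa+3/K)\,\varphi(x). \tag{5}$$

The left side of (5) is at least $\varphi(x)$, so the table gives a $(\kappa+3/K)$-estimate of $\varphi$. Taking $x$ to minimize $\varphi$ shows that the smallest sampled value is a $(\kappa+3/K)$-estimate of $\min\varphi$.

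*Proof.* Say that $y$ *serves* $x$ if (5) holds. Sample $0$. If $\psi(0)=0$, then $0$ serves every $x$. Otherwise rescale both axes by the same factor so that $\psi(0)=1$. We treat $x\ge0$; the negative half-line is symmetric.

Since $\psi(y)\le\kappa\varphi(x)+2|x-y|$,
$$y\text{ serves }x\text{ whenever }|x-y|\le\varphi(x)/K. \tag{6}$$

*The range $x\le1$.* We have $1\le2\varphi(0)\le2(\varphi(x)+x)\le4\varphi(x)$. By (6), a grid of step $1/(4K)$ serves $[0,1]$.

*The range $x\ge K$.* The sample $0$ serves $x$, because $1+x\le(1+1/K)\varphi(x)$.

*The range $1<x<K$.* Cover this range by the cells $C_j=[\frac K{j+1},\frac Kj]$ for $j=K-1,\dots,1$. On $C_j$ we have $\varphi(x)/K\ge\frac1{j+1}$.

Put $w(y)=\psi(y)-y$, so that $w\ge0$ and $w(0)=1$. Scan the cells from left to right, keeping a current sample $y$ that is initially $0$. At $C_j$, sample the right endpoint $v=K/j$ and proceed as follows.

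- If $w(v)<w(y)-1/j$, cut $C_j$ into $\lceil K/j\rceil$ equal pieces, sample their endpoints, and set $y:=v$. The pieces have length at most $\frac1{j+1}$, so these samples serve $C_j$ by (6).
- Otherwise assign the current $y$ to the whole cell.

The value $w(y)$ starts at $1$, never increases and stays nonnegative. Hence $\sum 1/j\le1$ over the cells that are cut, and these cells have at most $2K$ pieces in total.

It remains to check that in the second case $y$ serves each $x\in C_j$. Here $y\le x\le v$. Since $\varphi(x)\ge x$, we have $\varphi(v)\le\varphi(x)+v-x\le\frac vx\varphi(x)$. Using also $w(v)\ge0$ and $w(y)\le1$, we get
$$\kappa\varphi(x)\ \ge\ \frac xv\psi(v)\ =\ x+\frac xv w(v)\ \ge\ x+\frac j{j+1}\Big(w(y)-\frac1j\Big)\ \ge\ x+w(y)-\frac2{j+1}.$$
This gives (5), because $x+w(y)=\psi(y)+|x-y|$ and $\frac2{j+1}\le2\varphi(x)/K$.

Lookups take constant time: the cell of $x$ has index $\lfloor K/x\rfloor$, and one floor operation locates $x$ in a uniform grid. ∎

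## 4. Proof of the theorem

Put $K=\lceil(6L+3)/\varepsilon\rceil$ and $\kappa_k=1+6k/K$. Every approximation factor below is at most $\kappa_L+3/K\le1+\varepsilon\le2$, as the lemma requires.

### The induction

For each dyadic $I$ of length $2^k$ and each $0\le b\le B$, we construct a $\kappa_k$-estimate $A_I(b,\cdot)$ of $F_I(b,\cdot)$ that can be evaluated in constant time. Budgets above $2^k$ are equivalent to $2^k$, so only the budgets $b\le\beta_k:=\min(B,2^k)$ need tables.

For a singleton, take $A_I(b,x)=|x|$. For $k\ge1$ there are three steps.

1. Substitute $A_{I'}$ and $A_{I''}$ into (2). Since $M$ is monotone and homogeneous, this evaluates a $\kappa_{k-1}$-estimate of $H_I$.
2. Given $b$ and $x$, evaluate (3) using step 1, applying the lemma in the variable $t$ to estimate the inner minimum. This evaluates a $(\kappa_{k-1}+3/K)$-estimate of $F_I(b,x)$.
3. For each $b\le\beta_k$, apply the lemma in the variable $x$ to the estimate from step 2. The resulting table is $A_I(b,\cdot)$, and its factor is $\kappa_{k-1}+6/K=\kappa_k$.

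One more application of the lemma, to the inner minimum in (4), gives a $(1+\varepsilon)$-estimate of $\mathrm{OPT}$.

### Recovering the representation

With each computed value we carry a vector $r$ that is feasible for the minimum being estimated and has norm at most that value. We store only its list of changes $(J,\hat f_J-\hat r_J)$, leaving out $J=I$ for a value of $H_I$.

For a singleton the list is empty. Step 1 joins two lists. Step 2 keeps the list of the best option, appending $(I,\hat f_I-t)$ if it is the second option in (3). A table lookup adds the constant $x-y$ to the vector stored with the sample $y$. This leaves its list unchanged and raises its norm by at most $|x-y|$, which is the amount added in (5).

At the root we obtain a residual $r$ with $\|r\|\le(1+\varepsilon)\mathrm{OPT}$ and output
$$g=f-r=(\bar f-\bar r)\mathbf 1+\sum_J(\hat f_J-\hat r_J)h_J.$$
Under either option in (4), $g$ has at most $B$ terms.

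Lists are shared by pointers. Joining two nonempty lists creates one node pointing to both, and reference counts release unused nodes. A join therefore takes amortized constant time, and a list occupies $O(B)$ space.

### Space

As soon as both halves of $I$ have been read, compute $\hat f_I$ and the mean of $f$ on $I$ from their two means. Then build the tables of $I$ and discard those of its halves. This takes one pass and keeps $O(L)$ intervals at a time. Each has $O(B)$ tables of $O(K)$ samples, and each sample has one list. The space is
$$O(LB^2K)=O(\varepsilon^{-1}B^2\log^2n).$$

### Time

An interval of length $2^k$ has $O(\beta_k)$ tables. Each table needs $O(K)$ values of $x$, each of these needs $O(K)$ values of $t$, and each evaluation of (2) tries $O(\beta_k)$ splits. The total is of order
$$\sum_{k=1}^L\frac n{2^k}K^2\beta_k^2=nK^2\sum_{k=1}^L\min\Big(2^k,\frac{B^2}{2^k}\Big)=O(nBK^2)=O(\varepsilon^{-2}nB\log^2n).$$

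### Time for $p=\infty$

In step 1, write $a_i=A_{I'}(i,x+t)$ and $c_i=A_{I''}(b-i,x-t)$. Call $i$ *low* if $a_i\ge c_i$, and declare that $-1$ is low and $b+1$ is not. In $O(\log B)$ steps, bisection finds a low $i$ such that $i+1$ is not low. This needs no monotonicity of $a_i$ or $c_i$. We try only those of the splits $i$ and $i+1$ that lie in $[0,b]$.

To see that this suffices, let $i^*$ attain the true minimum in (2). The exact function $F$ is nonincreasing in the budget. So if $i^*\le i$, then
$$\max(a_i,c_i)=a_i\le\kappa_{k-1}F_{I'}(i^*,x+t)\le\kappa_{k-1}H_I(b,x,t),$$
and if $i^*\ge i+1$, then
$$\max(a_{i+1},c_{i+1})=c_{i+1}\le\kappa_{k-1}F_{I''}(b-i^*,x-t)\le\kappa_{k-1}H_I(b,x,t).$$
Step 1 thus still gives a $\kappa_{k-1}$-estimate. The total time is now of order
$$\sum_{k=1}^L\frac n{2^k}K^2\beta_k\log B=O(nK^2\log^2B)=O(\varepsilon^{-2}n\log^2B\,\log^2n).$$
This proves the theorem. ∎

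**Remark (the second bound of Guha and Harb).** Use $K_k=\lceil18\sqrt{kL}/\varepsilon\rceil$ in place of $K$ at height $k$, and use $K_L$ in (4). Since $\sum_{k\le L}k^{-1/2}\le2\sqrt L$, the total loss in the approximation factor is at most $9\sum_k1/K_k\le\varepsilon$. The space bound is unchanged, and for every $p$ the time is of order
$$\varepsilon^{-2}nL\sum_k k\min(2^k,B^2/2^k)=O(\varepsilon^{-2}nB\log B\,\log n).$$
Both bounds are within those of [1, Theorem 18].
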